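\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\,|\,}
\newcommand{\lact}{\triangleright}

\begin{document}

\title[The endomorphism ring theorem for arbitrary extensions]{The Endomorphism Ring Theorem for arbitrary algebra extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
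Kadison proved that the left endomorphism algebra $\E$ of a right D2 extension $A\ov B$ is a Galois extension of $A\op$. We describe all Galois structures on $\E\ov A\op$, for any extension and any left bialgebroid. One exists for a finite projective bialgebroid if and only if the bidual of $A\ot_BA$ is an $A$-$B$-summand of some $A^n$ and $S=\End{}_BA_B$ is a left Hopf algebroid. There is a similar criterion for projective bialgebroids of infinite rank. The Hopf condition is not redundant, since every left bialgebroid occurs as $S$ with $\E\cong S\ot_RA$, where $R$ is the centralizer. We deduce the converse of Kadison's theorem whenever ${}_BA$ is free or finite projective, with no Frobenius or generator hypothesis, and show that it fails for projective ${}_BA$.
\end{abstract}
\maketitle

\section{Introduction}

\begin{figure}
\[
\begin{CD}
\E\ot_{\rho(A)}\E @>{\beta}>> S\ot_R\E\\
@V{\omega}V{\cong}V @V{\cong}V{\mu}V\\
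\Hom({}_B(A\ot_BA)^{**},{}_BA) @>{-\circ\eta}>> \Hom({}_BA\ot_BA,{}_BA)
\end{CD}
\]
\caption{The Galois map of a dually right D2 extension.}
\label{fig}
\end{figure}

The symmetry of a depth two (D2) algebra extension $A\ov B$ is described by a bialgebroid structure on $S=\End{}_BA_B$, whose base is the centralizer $R$ \cite{KS}. Kadison's endomorphism ring theorem \cite[4.4]{K} states that if $A\ov B$ is right D2, then $\E=\End{}_BA$ is a left $S$-Galois extension of the algebra $\rho(A)\cong A\op$ of right multiplications. In particular, $\E\ov\rho(A)$ is left D2.

Our main theorem, Theorem~\ref{th-main}, replaces this sufficient condition by a necessary and sufficient one. Call $A\ov B$ \emph{dually right D2} if the bidual of the left $A$-module $A\ot_BA$ is a direct summand of some $A^n$ as an $A$-$B$-bimodule. This is enough to make $S$ a bialgebroid. We prove that $\E\ov\rho(A)$ is Galois for some finite projective bialgebroid exactly when $A\ov B$ is dually right D2 and $S$ is a left Hopf algebroid. The second condition says that the map $\eta$ from the tensor-square to its bidual becomes bijective under $\Hom_B(-,A)$; see Figure~\ref{fig}. The theorem also treats projective bialgebroids of infinite rank. It rests on Theorem~\ref{th-class}, which describes the Galois structures on $\E\ov\rho(A)$ for an arbitrary bialgebroid.

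The condition is much weaker than depth two. For instance, it holds whenever $A$ is the coordinate ring of a smooth irreducible affine surface and is finite over $B$ (Corollary~\ref{cor-comm}). It is natural to hope that the Hopf condition is automatic, as it is for D2 extensions. Theorem~\ref{th-real} disproves this in a strong form: \emph{every} left bialgebroid is the pair $(S,R)$ of an extension with $\E\cong S\ot_RA$. It follows that every left Hopf algebroid, flat or not, is the Galois bialgebroid of the endomorphism algebra of an extension which is not right D2.

Converses of the endomorphism ring theorem for depth two were proved for Frobenius extensions by Kadison \cite[5.7]{K} and for quasi-Frobenius extensions by Casta\~no Iglesias and Kadison \cite[Section~3]{CK}, in both cases under a generator condition. Theorem~\ref{th-conv} gives the exact converse: $A\ov B$ is right D2 if and only if $\E\ov\rho(A)$ is left D2 and $A\ot_BA$ is a summand of some $A^n$ merely as a left $B$-module. The last condition is automatic if ${}_BA$ is finite projective, or free of any rank. Examples show that the converse fails if ${}_BA$ is only finitely generated, or only projective, even for split extensions.

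Several ingredients have predecessors. For finite projective ${}_BA$, the dual condition is known to be equivalent to right D2 \cite[Section~3]{CK}. Figure~\ref{fig} is the factorization of the Galois map in \cite{K}, with the bidual kept apart from the tensor-square. Depth two with infinite direct sums comes from \cite{Kinf}. Isomorphisms between a smash product and an endomorphism ring, for actions that are not Galois, go back to Auslander \cite{Au}; see \cite{BHZ,HVZ} for Hopf algebra actions. That smash products with Hopf algebras are Galois extensions is classical \cite{Mo}, and a Hopf algebroid version is in \cite{Bo}. The proof of Theorem~\ref{th-fin} adapts an argument of Villamayor and Zelinsky \cite{VZ} on separable algebras, and its split case is related to Cuadra's theorem \cite{Cu} that a Hopf algebra with a separable Galois extension is finite dimensional.

\section{Preliminaries on the dual of the tensor-square}

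Algebras are nonzero, associative and unital over a commutative ring $K$. An extension $A\ov B$ is any algebra homomorphism $B\to A$. Finite projective means finitely generated projective. For a $B$-$B$-bimodule $M$, let $M^B$ be the set of elements commuting with $B$. We write $\lambda(a)(x)=ax$ and $\rho(a)(x)=xa$, and fix the notation
\[
R=A^B,\quad S=\End{}_BA_B,\quad \E=\End{}_BA,\quad C=A\ot_BA,\quad N=\E\ot_{\rho(A)}\E .
\]
The product in $\E$ is composition of functions. The centralizer of $\rho(A)$ in $\E$ is $\lambda(R)$.

Let $\add M$ and $\Add M$ denote the classes of direct summands of finite, respectively arbitrary, direct sums of copies of $M$. The extension is \emph{right D2} if $C\in\add{}_AA_B$ and \emph{left D2} if $C\in\add{}_BA_A$; it is D2 if both hold. With $\Add$ in place of $\add$ we say right or left D2 \emph{in the extended sense} \cite{Kinf}. Thus $\E\ov\rho(A)$ is left D2 if $N\in\add{}_{\rho(A)}\E_{\E}$.

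We view $\E$ as an $A$-$A$-bimodule by
\[
a\cdot f\cdot a'=\rho(a')f\rho(a),\qquad\text{that is,}\qquad (a\cdot f\cdot a')(x)=f(xa)a' .
\]
Then $\E^B=S$, which is a right $R$-submodule. Sending $f$ to $x\ot y\mapsto xf(y)$ identifies the bimodule $\E$ with $C^*=\Hom({}_AC,{}_AA)$. Hence $C^{**}=\Hom(\E_A,A_A)$, and the canonical bimodule map is
\[
\eta:C\to C^{**},\qquad \eta(x\ot y)(f)=xf(y).
\]

\begin{definition}
A \emph{dual quasibase} of $A\ov B$ is a family of elements $\gamma_i\in S$ and $B$-$A$-bimodule maps $\xi_i:\E\to A$, $i\in I$, such that for each $f\in\E$
\[
\xi_i(A\cdot f)=0\ \text{ for almost all } i,\qquad f=\sum_i\gamma_i\cdot\xi_i(f).
\]
The extension is \emph{dually right D2} if it has a finite dual quasibase.
\end{definition}

If $\E_A$ is finitely generated, then almost all $\xi_i$ in a dual quasibase are zero, so it may be taken finite. The definition agrees with the one in the introduction:

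\begin{prop}\label{prop-dual}
The following are equivalent: $A\ov B$ is dually right D2; $\E\in\add{}_BA_A$; $C^{**}\in\add{}_AA_B$. The extension is right D2 if and only if it is dually right D2 and $\eta$ is bijective.
\end{prop}

\begin{proof}
The $B$-$A$-bimodule maps $A\to\E$ are the maps $a\mapsto\gamma\cdot a$ with $\gamma\in S$. This gives the first equivalence. Taking $A$-duals exchanges $\add{}_BA_A$ and $\add{}_AA_B$, and $\eta^*$ makes $C^*$ a bimodule retract of $C^{***}$. This gives the second. The last assertion follows because finite projective modules are reflexive.
\end{proof}

\begin{lemma}\label{lem-qb}
Let $\gamma_i,\xi_i$ be a dual quasibase.
\begin{enumerate}
\item $S_R$ is projective, with dual bases $\gamma_i$ and $\xi_i|_S$.
\item For any set $Y$ and left $R$-submodule $M\subseteq\Map(Y,A)$, the map
\[
\mu:S\ot_RM\to\Map(A\times Y,A),\qquad \mu(\alpha\ot m)(x,y)=\alpha(x)m(y),
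\]
is injective.
\item For $f\in\E$ put $f_i(y)=\xi_i(y\cdot f)$. The $f_i$ lie in $\E$, almost all are zero, and they lie in $S$ if $f$ does. For $x,y\in A$,
\[
f(xy)=\sum_i\gamma_i(x)f_i(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\xi_i$ maps $\E^B=S$ into $A^B=R$.

(2) Let $w=\sum_k\alpha_k\ot m_k$. By (1), $w=\sum_i\gamma_i\ot\sum_k\xi_i(\alpha_k)m_k$. Moreover $\sum_k\xi_i(\alpha_k)m_k(y)=\xi_i(\mu(w)(-,y))$, so $\mu(w)=0$ implies $w=0$.

(3) Since $\xi_i$ is left $B$-linear, so is $f_i$. If $f\in S$ and $b\in B$, then $yb\cdot f=y\cdot f\cdot b$, so $f_i\in S$. The formula is the expansion of $y\cdot f$ evaluated at $x$.
\end{proof}

\section{Preliminaries on bialgebroids and full actions}

Let $L$ and $H$ be algebras, with a homomorphism $s:L\to H$ and an anti-homomorphism $t:L\to H$ whose images commute. We use the bimodule structure $l\cdot h\cdot l'=s(l)t(l')h$. Given an algebra map $\nu:L\to Q$, put
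\[
H\times_LQ=\Big\{\sum h\ot q\in H\ot_LQ\ :\ \sum ht(l)\ot q=\sum h\ot q\nu(l)\ \text{ for all } l\in L\Big\}.
\]
This is an algebra under factorwise multiplication, and it acts factorwise on $H\ot_LM$ for each left $Q$-module $M$.

A \emph{left bialgebroid} structure on $H$ is an $L$-coring structure $(\Delta,\eps)$ such that $\Delta$ is an algebra map into $H\times_LH$ (with $\nu=s$), $\eps(1)=1$, and $\eps(hg)=\eps(hs(\eps(g)))=\eps(ht(\eps(g)))$. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$, and call $H$ \emph{projective} or \emph{finite projective} if $H_L$ is so. The left $H$-modules form a monoidal category under $\ot_L$, with the diagonal action and with unit $L$, where $h\lact l=\eps(hs(l))$. Its constraints are those of $L$-$L$-bimodules \cite{S98}.

Let $H\ot_{L\op}H$ be the tensor product with relations $ht(l)\ot g=h\ot t(l)g$. Following Schauenburg \cite{S00}, $H$ is a \emph{left Hopf algebroid}, or $\times_L$-Hopf algebra, if
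\[
\beta_H:H\ot_{L\op}H\to H\ot_LH,\qquad h\ot g\mapsto h_{(1)}\ot h_{(2)}g,
\]
is bijective. For $L=K$ this means that $H$ is a Hopf algebra. Since $\Delta(t(l))=1\ot t(l)$, the map $\beta_H$ is right $L$-linear when $l$ acts by $t(l)h\ot g$ on the domain and by $h\ot t(l)g$ on the codomain. If $H_L$ is projective, then both modules lie in $\Add H_L$, so both are projective.

A \emph{left $H$-comodule algebra} is an algebra $Q$ with an algebra map $\nu:L\to Q$ and a left comodule structure $\delta(q)=q_{(-1)}\ot q_{(0)}$ over the coring $H$, such that $\delta$ is an algebra map into $H\times_LQ$. Its coinvariants are $D=\{q:\delta(q)=1\ot q\}$. They commute with $\nu(L)$: for $q\in D$, apply the counit to
\[
1\ot\nu(l)q=t(l)\ot q=1\ot q\nu(l).
\]
The pair $(\nu,\delta)$ is a \emph{left $H$-Galois structure} on $Q\ov D$ if
\[
\beta:Q\ot_DQ\to H\ot_LQ,\qquad q\ot q'\mapsto q_{(-1)}\ot q_{(0)}q',
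\]
is bijective. These are the conventions of \cite{K}.

\begin{definition}
An \emph{action} of $H$ on $A\ov B$ is a pair of algebra maps $\iota:L\to R$ and $H\to S$, $h\mapsto\hat h$, making $A$ an $H$-module algebra:
\[
\widehat{s(l)}=\lambda(\iota(l)),\quad \widehat{t(l)}=\rho(\iota(l)),\quad \hat h(1)=\iota(\eps(h)),\quad \hat h(xy)=\hat h_{(1)}(x)\hat h_{(2)}(y).
\]
The action is \emph{full} if the following map is bijective:
\[
\psi:H\ot_LA\to\E,\qquad \psi(h\ot a)=\hat h\cdot a=\rho(a)\hat h .
\]
\end{definition}

For a right $L$-module $P$, we regard $P\ot_LA$ as a $B$-$A$-bimodule through its second factor. Then $\psi$ is a bimodule map. Reduction to free modules shows that
\begin{equation}\label{eq-inv}
(P\ot_LA)^B=P\ot_LR\qquad\text{if $P$ is projective.}
\end{equation}

For D2 extensions the next proposition is due to Kadison and Szlach\'anyi \cite[Section~4]{KS}.

\begin{prop}\label{prop-S}
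If $A\ov B$ has a dual quasibase, then $S$ is a left bialgebroid over $R$ with $s=\lambda$, $t=\rho$, $\eps(\alpha)=\alpha(1)$, and with coproduct uniquely determined by $\alpha_{(1)}(x)\alpha_{(2)}(y)=\alpha(xy)$. Evaluation is a full action of $S$ on $A\ov B$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-qb}(2), applied twice, $S\ot_RS$ and $S\ot_RS\ot_RS$ embed in the functions of two and three variables. By Lemma~\ref{lem-qb}(3), $\Delta(\alpha)=\sum_i\gamma_i\ot\alpha_i$ is the function $\alpha(xy)$. The axioms for $\Delta$ may therefore be checked on functions. For $R$-bilinearity, coassociativity, membership in $S\times_RS$, multiplicativity and unitality, both sides give respectively
\[
r\alpha(xy)r',\qquad \alpha(xyz),\qquad \alpha(xry),\qquad \alpha(\alpha'(xy)),\qquad xy .
\]
The map $\eps$ is $R$-bilinear, and setting $x=1$ or $y=1$ gives the counit laws. The three expressions in the last counit axiom all equal $\alpha(\alpha'(1))$. Finally, $\psi$ is surjective by the definition of a dual quasibase, and injective by Lemma~\ref{lem-qb}(2) with $Y$ a point.
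\end{proof}

\subsection*{A full action of every bialgebroid}
We now show that having a full action puts no restriction on a bialgebroid. The construction adjoins invariant operators to the tensor algebra of the regular module. It is loosely modelled on the regular actions of Hopf algebras on Cuntz algebras \cite{Cz}.

\begin{theorem}\label{th-real}
Let $H$ be any left bialgebroid over $L$. There is an extension $A\ov B$, with $B$ a free $K$-algebra and ${}_BA$ cyclic, and a full action of $H$ on it such that:
\begin{enumerate}
\item the natural map $P\to(P\ot_LA)^B$ is bijective for every right $L$-module $P$;
\item the maps $L\to R$ and $H\to S$ of the action are isomorphisms;
\item $A\ov B$ is not right D2, even in the extended sense.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The module $A$.} Let $U=L\oplus H\oplus(H\ot_LH)\oplus\cdots$ be the tensor algebra of the regular module in the monoidal category of left $H$-modules. Write $[h]$ for $h$ in degree one. Choose disjoint sets $X_1,X_2,\dots$ recursively, together with bijections
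\[
\pi:X_n\to A^{(n-1)}:=U\ot_KK\langle X_1\cup\dots\cup X_{n-1}\rangle .
\]
Put $X=\bigcup X_n$, $B=K\langle X\rangle$ and $A=U\ot_KB=\bigcup A^{(n)}$. Then $\pi:X\to A$ is surjective.

Both $H$ and $U$ act on $A$ through the first factor. We denote these actions by $h\lact w$ and $uw$. We have $A=A_0\oplus A_+$, where $A_0=L\ot_KB$ and $A_+$ is the part of positive degree in $U$. There is an isomorphism of $H$-modules
\begin{equation}\label{eq-plus}
H\ot_LA\longrightarrow A_+,\qquad h\ot w\mapsto[h]w .
\end{equation}

\emph{The product.} We define $H$-linear operators $\ell_x$ on $A$, for $x\in X_n$, by recursion on $n$. The operators already defined give an algebra map $b\mapsto\ell_b$ from $K\langle X_1\cup\dots\cup X_{n-1}\rangle$ to $\End{}_HA$. Hence there is an $H$-linear map
\[
A^{(n-1)}\ot_LA\to A,\qquad (u\ot b)*w=u\,\ell_b(w).
\]
For $x\in X_n$, define $\ell_x$ on $A_0$ and on $A_+$ by
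\begin{equation}\label{eq-ell}
\ell_x(l\ot b)=l\ot xb,\qquad \ell_x([h]w)=(h\lact\pi(x))*w .
\end{equation}
By (\ref{eq-plus}), the second formula is a composite of $H$-linear maps $H\ot_LA\to A^{(n-1)}\ot_LA\to A$. This completes the recursion and gives an $H$-linear product $*:A\ot_LA\to A$. The $H$-linear map $\iota(l)=l\ot1$ is a unit for it, since $\iota(l)*w=lw$ and $(u\ot b)*\iota(l)=ul\ot b$.

To prove associativity, let $\mathcal L$ be the algebra of $K$-linear operators $\phi$ on $A$ such that $\phi(w*w')=\phi(w)*w'$ for all $w,w'$. It contains the operators $w\mapsto uw$. We show by induction on $n$ that it contains $\ell_x$ for $x\in X_n$. By the inductive hypothesis it contains $a*-$ for all $a\in A^{(n-1)}$. If $w=l\ot b\in A_0$, then
\[
\ell_x(w*w')=\ell_x(l\,\ell_b(w'))=l\,\ell_{xb}(w')=\ell_x(w)*w',
\]
because $H$-linear maps are $L$-linear. If $w=[h]w_1$, put $a=h\lact\pi(x)\in A^{(n-1)}$. Then
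\[
\ell_x(w*w')=\ell_x([h](w_1*w'))=a*(w_1*w')=(a*w_1)*w'=\ell_x(w)*w'.
\]
So $\mathcal L$ contains every $a*-$, and $A$ is an associative $H$-module algebra. We now omit $*$.

The map $b\mapsto1\ot b$ is an algebra map $B\to A$. Left multiplication by $b$ is $\ell_b$, and right multiplication is $u\ot b'\mapsto u\ot b'b$. Both are $H$-linear, so $\hat h=h\lact-$ defines an action on $A\ov B$.

\emph{Fullness.} Let $v=[1_H]\ot1$. By (\ref{eq-ell}), $xv=\pi(x)$ for $x\in X$, so $A=Bv$. Choose $z\in X$ with $\pi(z)=0$. Then $\ell_z$ kills $A_+$ and maps $A_0$ injectively into itself, so $A_+=\{a:za=0\}$. As $zv=0$, evaluation at $v$ maps $\E$ into $A_+$. It is injective because $A=Bv$. Its composite with $\psi$ is the bijection (\ref{eq-plus}). Hence $\psi$ is bijective.

\emph{Proof of (1) and (2).} Consider
\[
(P\ot_LU)\ot_KB=P\ot_LA=(P\ot_LA_0)\oplus(P\ot_LA_+).
\]
Left multiplication by $z$ has image in the first summand. Right multiplication by $z$ preserves both summands, and is injective because it is injective on words in $X$. So an element commuting with $z$ lies in $P\ot_LA_0=P\ot_KB$. If it also commutes with a letter that does not occur in it, then it lies in $P\ot1$. This proves (1). Taking $P=L$ gives $L\cong R$, and taking $P=H$ gives $H\cong\E^B=S$.

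\emph{Proof of (3).} The $A$-$B$-bimodule maps $C\to A$ have the form $x\ot y\mapsto x\gamma(y)$ with $\gamma\in S$. So $C\in\Add{}_AA_B$ would give a finite sum $1\ot v=\sum_j\gamma_j(v)u_j$ with $\gamma_j\in S$ and $u_j\in C$. Each $\gamma_j(v)$ lies in the right ideal $A_+$. The projection $p:A\to A_0$ is right $B$-linear, so $x\ot y\mapsto p(x)y$ is defined on $C$. It kills the sum but sends $1\ot v$ to $v\neq0$, a contradiction.
\end{proof}

\section{Main Theorem: when the endomorphism algebra extension is Galois}

In this section $A\ov B$ is arbitrary. We pass from $\E\ov\rho(A)$ down to $A\ov B$ with the functor $-\ot_{\E}A$. It takes a $\rho(A)$-$\E$-bimodule to a $B$-$A$-bimodule, with $b(m\ot y)a=\rho(a)m\ot by$, and it takes $\E$ to ${}_BA_A$. Define
\[
\kappa:N\to\Hom({}_BC,{}_BA),\qquad \kappa(f\ot g)(x\ot y)=f(xg(y)).
\]
Since $A$ is a free $\rho(A)$-module with basis $1$, there is a $B$-$A$-bimodule isomorphism
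\begin{equation}\label{eq-down}
N\ot_{\E}A\cong\E,\qquad n\ot y\mapsto\kappa(n)(-\ot y),
\end{equation}
with inverse $f\mapsto(f\ot1)\ot1$.

\begin{theorem}\label{th-class}
Let $H$ be any left bialgebroid over $L$.
\begin{enumerate}
\item A full action of $H$ on $A\ov B$ makes $\E$ a left $H$-comodule algebra with coinvariants $\rho(A)$, by $\nu=\lambda\circ\iota$ and
\begin{equation}\label{eq-coact}
\delta(\rho(a)\hat h)=h_{(1)}\ot\rho(a)\hat h_{(2)} .
\end{equation}
Its Galois map is isomorphic to $\beta_H\ot_LA$.
\item Every left $H$-Galois structure on $\E\ov\rho(A)$ arises in this way from exactly one full action.
\end{enumerate}
Thus the left $H$-Galois structures on $\E\ov\rho(A)$ correspond bijectively to the full actions for which $\beta_H\ot_LA$ is bijective.
\end{theorem}

\begin{proof}
(1) The map $\delta$ is the comodule structure $\Delta\ot A$ transported along the left $L$-linear bijection $\psi$. The elements $\delta(\rho(a))=1\ot\rho(a)$ and $\delta(\hat h)=h_{(1)}\ot\hat h_{(2)}$ lie in $H\times_L\E$. By (\ref{eq-coact}), so do all values of $\delta$, and
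\[
\delta(\rho(a)f\hat g)=\delta(\rho(a))\,\delta(f)\,\delta(\hat g)\qquad(a\in A,\ f\in\E,\ g\in H).
\]
For multiplicativity it remains to treat $\hat h\rho(a)=\rho(\hat h_{(2)}(a))\hat h_{(1)}$. Here
\[
\delta(\hat h\rho(a))=h_{(1)}\ot\rho(\hat h_{(3)}(a))\hat h_{(2)}=h_{(1)}\ot\hat h_{(2)}\rho(a)=\delta(\hat h)\delta(\rho(a)).
\]
By (\ref{eq-coact}) and the counit law,
\begin{equation}\label{eq-psiinv}
\psi^{-1}(f)=f_{(-1)}\ot f_{(0)}(1).
\end{equation}
A coinvariant $f$ therefore equals $\psi(1\ot f(1))=\rho(f(1))$.

Read $\psi$ as an isomorphism $\rho(A)\ot_{L\op}H\cong\E$ of $\rho(A)$-$H$-bimodules. Using it twice gives $N\cong\E\ot_{L\op}H\cong\rho(A)\ot_{L\op}H\ot_{L\op}H$. So we have bijections
\begin{align*}
(H\ot_{L\op}H)\ot_LA&\to N,& h\ot g\ot a&\mapsto\rho(a)\hat h\ot\hat g,\\
(H\ot_LH)\ot_LA&\to H\ot_L\E,& h\ot g\ot a&\mapsto h\ot\rho(a)\hat g .
\end{align*}
By (\ref{eq-coact}) they carry $\beta_H\ot A$ to $\beta$.

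(2) Let $(\nu,\delta)$ be a Galois structure. As $\nu(L)$ commutes with $\rho(A)$, we have $\nu=\lambda\circ\iota$ for a unique algebra map $\iota:L\to R$. The Galois map is right $\E$-linear. Applying $-\ot_{\E}A$ to it and using (\ref{eq-down}), we obtain a bijection
\[
\theta:\E\to H\ot_LA,\qquad \theta(f)=f_{(-1)}\ot f_{(0)}(1)=\delta(f)(1\ot1).
\]
It is left $L$-linear, and since $\delta$ is multiplicative,
\begin{equation}\label{eq-theta}
\theta(fg)=\delta(f)\theta(g),\qquad \theta(a\cdot f\cdot a')=f_{(-1)}\ot f_{(0)}(a)a'.
\end{equation}
In particular $\theta$ is a $B$-$A$-bimodule map. Hence $\hat h:=\theta^{-1}(h\ot1)$ lies in $\E^B=S$, and $\theta^{-1}(h\ot a)=\hat h\cdot a$. The linearity properties of $\theta$ give the required values of $\widehat{s(l)}$ and $\widehat{t(l)}$, as $\hat1=\id_A$.

The counit law for $\delta$ gives $(\eps\ot A)\theta(f)=f(1)$, so $\hat h(1)=\iota(\eps(h))$. Coassociativity gives $(H\ot\theta)\delta=(\Delta\ot A)\theta$, which is (\ref{eq-coact}). Applying $\theta^{-1}$ to the second formula in (\ref{eq-theta}) gives
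\begin{equation}\label{eq-fxy}
f(xy)=\widehat{f_{(-1)}}(x)\,f_{(0)}(y).
\end{equation}
For $f=\hat h$ this reads $\hat h(xy)=\hat h_{(1)}(x)\hat h_{(2)}(y)$. Finally,
\[
\theta(\hat h\hat g)=\delta(\hat h)(g\ot1)=h_{(1)}g\ot\iota(\eps(h_{(2)}))=t(\eps(h_{(2)}))h_{(1)}g\ot1=hg\ot1 ,
\]
so $h\mapsto\hat h$ is multiplicative. We have found an action with $\psi=\theta^{-1}$ that induces $(\nu,\delta)$. It is unique by (\ref{eq-psiinv}).
\end{proof}

If $A\ov B$ has a dual quasibase, then Proposition~\ref{prop-S} and Theorem~\ref{th-class} make $\E$ a left $S$-comodule algebra with coinvariants $\rho(A)$. We call this the \emph{canonical coaction} $\varrho$. By (\ref{eq-coact}), $\mu(\varrho(f))$ is the function $f(xy)$. Viewing $\mu$ as an injection $S\ot_R\E\to\Hom({}_BC,{}_BA)$, we get
\begin{equation}\label{eq-can}
\varrho(f)=\sum_i\gamma_i\ot f_i,\qquad \mu\circ\beta=\kappa .
\end{equation}

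We need one more lemma, a case of \cite[4.2]{K}.

\begin{lemma}\label{lem-omega}
Define $\omega:N\to\Hom({}_BC^{**},{}_BA)$ by $\omega(f\ot g)(\xi)=f(\xi(g))$. Then $\kappa(n)=\omega(n)\circ\eta$ for $n\in N$. If $\E_A$ is finite projective, then $\omega$ is bijective.
\end{lemma}

\begin{proof}
The identity is immediate. Let $g_k\in\E$ and $\zeta_k\in C^{**}$ be finite dual bases of $\E_A$. The inverse of $\omega$ sends $F$ to $\sum_k(x\mapsto F(x\zeta_k))\ot g_k$. Indeed, $\sum_k\xi(g_k)\zeta_k=\xi$ and $\sum_kf\rho(\zeta_k(g))\ot g_k=f\ot g$.
\end{proof}

\begin{theorem}\label{th-main}
For any algebra extension $A\ov B$ the following are equivalent:
\begin{enumerate}
\item $\E\ov\rho(A)$ is left Galois for some projective left bialgebroid;
\item $\E\ov\rho(A)$ is left D2 in the extended sense;
\item $A\ov B$ has a dual quasibase and the canonical coaction of $S$ is Galois;
\item $A\ov B$ has a dual quasibase and $S$ is a left Hopf algebroid.
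\end{enumerate}
The following are also equivalent to one another:
\begin{enumerate}
\item[(1$'$)] $\E\ov\rho(A)$ is left Galois for some finite projective left bialgebroid;
\item[(2$'$)] $\E\ov\rho(A)$ is left D2;
\item[(3$'$)] $A\ov B$ is dually right D2 and the canonical coaction of $S$ is Galois;
\item[(4$'$)] $A\ov B$ is dually right D2 and $S$ is a left Hopf algebroid;
\item[(5$'$)] $C^{**}\in\add{}_AA_B$, and each left $B$-linear map $C\to A$ equals $F\circ\eta$ for a unique left $B$-linear map $F:C^{**}\to A$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the first list. Each step preserves finiteness, so it also proves the corresponding step for (1$'$)--(4$'$).

(1)$\Rightarrow$(2). Since $\nu(L)$ commutes with $\rho(A)$, the functor $-\ot_L\E$ takes right $L$-modules to $\rho(A)$-$\E$-bimodules. It takes the projective module $H_L$ into $\Add{}_{\rho(A)}\E_{\E}$, and $\beta:N\to H\ot_L\E$ is an isomorphism of such bimodules.

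(2)$\Rightarrow$(3). Choose $\rho(A)$-$\E$-bimodule maps $p_i:N\to\E$ and $q_i:\E\to N$ such that for each $n\in N$ almost all $p_i(n)$ vanish and $n=\sum_iq_ip_i(n)$. Apply $-\ot_{\E}A$ and use (\ref{eq-down}). Then $p_i$ becomes a $B$-$A$-bimodule map $\xi_i:\E\to A$, and $q_i$ becomes a map $a\mapsto\gamma_i\cdot a$ with $\gamma_i\in S$. By construction $f=\sum_i\gamma_i\cdot\xi_i(f)$, and
\begin{equation}\label{eq-pq}
\xi_i\big(\kappa(n)(-\ot y)\big)=p_i(n)(y),\qquad \kappa(q_i(g))(-\ot y)=\gamma_i\cdot g(y).
\end{equation}
For $n=f\ot1$, the first formula reads $\xi_i(y\cdot f)=p_i(f\ot1)(y)$. So $\xi_i(A\cdot f)=0$ for almost all $i$, and we have a dual quasibase.

The first formula also shows that $\kappa(n)=0$ forces all $p_i(n)=0$, hence $n=0$. By (\ref{eq-can}), $\beta$ is injective. The second formula and the injectivity of $\mu$ give $\beta(q_i(g))=\gamma_i\ot g$. These elements span $S\ot_R\E$, so $\beta$ is surjective.

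(3)$\Rightarrow$(1). This is Lemma~\ref{lem-qb}(1).

(3)$\Leftrightarrow$(4). By Theorem~\ref{th-class}, $\beta$ is bijective if and only if the $B$-$A$-bimodule map $\beta_S\ot_RA$ is. The domain and codomain of $\beta_S$ are projective right $R$-modules. By (\ref{eq-inv}), applying $(-)^B$ to $\beta_S\ot_RA$ gives back $\beta_S$. So $\beta$ is bijective if and only if $\beta_S$ is.

(3$'$)$\Leftrightarrow$(5$'$). By Proposition~\ref{prop-dual}, either condition provides a finite dual quasibase. Given $F\in\Hom({}_BC,{}_BA)$, the functions $F_i(y)=\xi_i(F(-\ot y))$ lie in $\E$, and $F=\mu(\sum_i\gamma_i\ot F_i)$. Thus $\mu$ is bijective. By Lemma~\ref{lem-omega} and (\ref{eq-can}), $\omega$ is bijective and Figure~\ref{fig} commutes. Hence $\beta$ is bijective if and only if $-\circ\eta$ is.
\end{proof}

A right D2 extension satisfies (5$'$) because $\eta$ is bijective. If $x\ot y=\sum_jx\gamma_j(y)u_j$ with $\gamma_j\in S$ and $u_j=u_j^1\ot u_j^2\in C^B$, then $\gamma_j,\eta(u_j)$ is a dual quasibase, and $\varrho(f)=\sum_j\gamma_j\ot u_j^1f(u_j^2-)$. So we recover \cite[4.4]{K} with the same coaction. In that case the Hopf property of $S$ is implicit in Kadison's formula for $\beta^{-1}$. When $R=K$ is a field, (3)$\Rightarrow$(4) is a case of Schauenburg's theorem \cite{S97}.

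\section{Corollaries and converses}

We begin with the uniqueness of the Galois structure and with extensions, not right D2, to which the main theorem applies. We then determine when depth two descends from $\E\ov\rho(A)$ to $A\ov B$.

\begin{cor}
If $\E\ov\rho(A)$ is left $H$-Galois with $H_L$ projective, then $H\ot_LR\cong S$ via $h\ot r\mapsto\hat h\cdot r$. If moreover $\iota:L\to R$ is bijective, then $h\mapsto\hat h$ is a bialgebroid isomorphism which carries the given coaction to the canonical one.
\end{cor}

\begin{proof}
Apply $(-)^B$ to $\psi$ and use (\ref{eq-inv}). By Theorem~\ref{th-main} there is a dual quasibase. The identities of an action and Proposition~\ref{prop-S} show that $h\mapsto\hat h$ preserves $s,t,\eps$ and $\Delta$. Both coactions are given by (\ref{eq-coact}).
\end{proof}

\begin{cor}\label{cor-real}
Every left Hopf algebroid is the pair $(S,R)$ of an extension which is not right D2 and for which $\E\ov\rho(A)$ is left $S$-Galois. Every finite projective left bialgebroid that is not left Hopf is the bialgebroid $S$ of a dually right D2 extension for which $\E\ov\rho(A)$ is not left D2.
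\end{cor}

\begin{proof}
Take the extension of Theorem~\ref{th-real}. The first assertion follows from Theorem~\ref{th-class}(1). For the second, $\E\cong H\ot_LA\in\add{}_BA_A$, and $H\cong S$ as bialgebroids by Proposition~\ref{prop-S}. So (4$'$) fails, and with it (2$'$).
\end{proof}

\begin{example}
There is also a small example of the second kind. Let $B=\mathbb Z$ and $A=\mathbb Z\times\mathbb Z/2$. Then $\E_A=\Hom(A,\mathbb Z)\oplus\Hom(A,\mathbb Z/2)$ is the sum of one copy of the first factor of $A$ and two copies of the second. So the extension is dually right D2. As abelian groups, $C^{**}\cong\mathbb Z\oplus(\mathbb Z/2)^2$ and $C\cong\mathbb Z\oplus(\mathbb Z/2)^3$. The groups $\Hom(C^{**},A)$ and $\Hom(C,A)$ have torsion of order $8$ and $16$, so (5$'$) fails.
\end{example}

For the following class of orders the Hopf condition is automatic.

\begin{cor}\label{cor-order}
Let $K$ be a noetherian normal domain with fraction field $\mathbb F$. Let $A$ be a $K$-algebra which is finitely generated and reflexive as a $K$-module. Suppose that $\mathbb F\ot_KA$ is semisimple and that $A_{\mathfrak p}$ is hereditary for each prime $\mathfrak p$ of height one. For any $K$-subalgebra $B$, conditions \textup{(1$'$)--(5$'$)} hold if and only if $A\ov B$ is dually right D2.
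\end{cor}

\begin{proof}
We show that $\Hom_B(\eta,A)$ is always bijective. We use two facts on finitely generated $K$-modules \cite[VII, \S4.2]{Bou}: the kernel of a map between reflexive modules is reflexive, and a map between reflexive modules is bijective if it is so at all primes of height at most one.

The left $B$-modules $C$ and $C^{**}$ are finitely presented. So $\Hom_B(C,A)$ and $\Hom_B(C^{**},A)$ are kernels of maps $A^m\to A^n$, and hence are $K$-reflexive. All our constructions commute with localization, so we may assume that $K$ is a field or a discrete valuation ring.

Let $C_0$ be the $K$-torsion submodule of $C$. By semisimplicity, $C/C_0$ embeds in a finite free $\mathbb F\ot_KA$-module. Clearing denominators embeds it in a free $A$-module, so it is projective. Every $K$-linear map $C\to A$ kills $C_0$. It follows that $\eta$ is the quotient map $C\to C/C_0$ up to isomorphism, and that $\Hom_B(\eta,A)$ is bijective.
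\end{proof}

\begin{cor}\label{cor-comm}
Let $A$ be a commutative normal domain, finitely generated over a field, and finite as a module over a subalgebra $B$. Then \textup{(1$'$)--(5$'$)} hold if and only if $\E_A$ is projective. If $A$ is regular of dimension at most two, they hold for every such $B$.
\end{cor}

\begin{proof}
By the Artin--Tate lemma and Noether normalization, $B$ is finite over a polynomial subalgebra $K$. The normal domain $A$ is a reflexive $K$-module, and is Dedekind at the height one primes of $K$. So Corollary~\ref{cor-order} applies. As $B$ is central in $A$, dually right D2 just means that $\E_A$ is finite projective. Finally, $\E=C^*$ is the kernel of a map between finite free $A$-modules, so it is projective if $A$ has global dimension at most two.
\end{proof}

By Corollary~\ref{cor-real}, applied to an infinite dimensional Hopf algebra, the two lists in Theorem~\ref{th-main} are not equivalent in general. They are equivalent in two common situations. Recall that $A\ov B$ is \emph{split} if there is a $B$-$B$-bimodule map $e:A\to B$ with $e(1)=1$.

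\begin{theorem}\label{th-fin}
If $A\ov B$ is split, or if ${}_BA$ is projective, then all nine conditions in Theorem~\ref{th-main} are equivalent.
\end{theorem}

\begin{proof}
Assume (3). It suffices to show that $\E_A$ is finitely generated. Let $m:N\to\E$ be the multiplication. The map $\kappa=\mu\beta$ is injective, and satisfies $\kappa(fn)=f\circ\kappa(n)$ and $m(n)=\kappa(n)(1\ot-)$. We regard left $B$-linear maps $A\to B$ as elements of $\E$. We claim that there are $n\in N$ and a finite set $\Phi\subseteq\E$ with
\begin{equation}\label{eq-claim}
m(n)=1,\qquad \E n\subseteq\sum_{\varphi\in\Phi}\varphi\ot\E .
\end{equation}

In the split case let $n=\beta^{-1}(e\ot1)$, so that $\kappa(n)(x\ot y)=e(x)y$. Then $m(n)=1$. Since $f(e(x)y)=e(x)f(y)$, we have $fn=nf$ for all $f\in\E$, and (\ref{eq-claim}) follows.

In the projective case let $y_d\in A$ and $\phi_d:A\to B$, $d\in J$, be dual bases of ${}_BA$. Let $J_0$ be the finite set of $c\in J$ with $\phi_c(1)\neq0$. For $f\in\E$ define
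\[
F_f(x\ot y)=\sum_{c\in J_0,\ d\in J}\phi_c(x\phi_d(y))\,f(y_cy_d).
\]
Then $F_f=f\circ F_1$ and $F_1(1\ot y)=y$.

Writing $\gamma_i\ot1=\beta(\sum_k\varphi_k\ot g_k)$ gives $\gamma_i(x)a=\sum_k\varphi_k(xg_k(a))$, that is, $\gamma_i\cdot A\subseteq\sum_kA\cdot\varphi_k$. Each $\phi_c$ lies in a finite sum of the modules $\gamma_i\cdot A$. So there is a finite set $\Phi$ with $\phi_c\cdot A\subseteq\sum_{\varphi\in\Phi}A\cdot\varphi$ for all $c\in J_0$. Given $f$, we may therefore choose $a_{\varphi,d}\in A$ such that
\[
\sum_{c\in J_0}\phi_c(x)f(y_cy_d)=\sum_{\varphi\in\Phi}\varphi(xa_{\varphi,d})\qquad(x\in A,\ d\in J).
\]
Put $n_f=\sum_{\varphi}\varphi\ot\big(y\mapsto\sum_d\phi_d(y)a_{\varphi,d}\big)$. Then $\kappa(n_f)=F_f$. Hence $fn_1=n_f$ and $m(n_1)=1$, so $n=n_1$ satisfies (\ref{eq-claim}).

In either case write $n=\sum_{\varphi\in\Phi}\varphi\ot g_\varphi$. Choose a finite set $I_0\subseteq I$ such that $\xi_i(g_\varphi)=0$ and $\xi_i(A\cdot\varphi)=0$ for all $i\notin I_0$ and $\varphi\in\Phi$. The map $p(g)=\sum_{i\in I_0}\rho(\xi_i(g))\gamma_i$ is left $\rho(A)$-linear and fixes each $g_\varphi$. So $m_p(f\ot g)=fp(g)$ defines a left $\E$-linear map $N\to\E$ with $m_p(n)=1$. By (\ref{eq-claim}),
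\[
\E=m_p(\E n)\subseteq\sum_{\varphi\in\Phi,\ i\in I_0}\varphi\,\rho(A)\gamma_i\subseteq\sum_{i,j\in I_0}\rho(A)\gamma_j\gamma_i .
\]
Thus $\E_A$ is finitely generated.
\end{proof}

\begin{theorem}[Converse Endomorphism Ring Theorem]\label{th-conv}
Let $A\ov B$ be an algebra extension.
\begin{enumerate}
\item $A\ov B$ is right D2 if and only if $\E\ov\rho(A)$ is left D2 and ${}_BC\in\add{}_BA$.
\item Suppose that ${}_BA$ is finite projective, or free of any rank. Then $A\ov B$ is right D2 if and only if $\E\ov\rho(A)$ is left Galois for some projective bialgebroid, if and only if $\E\ov\rho(A)$ is left D2.
\item Suppose that every nonzero left $A$-module has a nonzero dual, as when $A$ is a quasi-Frobenius ring. Then $A\ov B$ is right D2 if and only if $\E\ov\rho(A)$ is left D2.
\end{enumerate}
\end{theorem}

\begin{proof}
A right D2 extension satisfies (5$'$), and ${}_AC$ is finite projective, so ${}_BC\in\add{}_BA$. It remains to prove the converse directions.

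(1) By (5$'$), $C^{**}$ also lies in $\add{}_BA$, and $\Hom_B(\eta,M)$ is bijective for $M=A$. It is then bijective for $M=C$ and $M=C^{**}$. The case $M=C$ gives $\sigma:C^{**}\to C$ with $\sigma\eta=\id$. Since $\eta\sigma\eta=\eta$, the case $M=C^{**}$ gives $\eta\sigma=\id$. Now apply Proposition~\ref{prop-dual}.

(2) By Theorem~\ref{th-fin} and (1), we need only check that ${}_BC\in\add{}_BA$. This is clear if ${}_BA$ is finite projective. If ${}_BA\cong B^{(J)}$ with $J$ infinite, then ${}_BC\cong A^{(J)}\cong B^{(J\times J)}\cong{}_BA$.

(3) By Theorem~\ref{th-main} the extension is dually right D2. So $C^*$ is finite projective, and $\eta^*$ is bijective. The cokernel of $\eta$ has zero dual, so it is zero. As $C^{**}$ is projective, $\ker\eta$ is then a direct summand of ${}_AC$. It has zero dual, so it is zero too. Again Proposition~\ref{prop-dual} applies.
\end{proof}

The other side of depth two passes up and down as well.

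\begin{cor}\label{cor-two}
Suppose that ${}_BA$ is finite projective or that $A\ov B$ is right D2. Then $A\ov B$ is left D2 if and only if $\E\ov\rho(A)$ is right D2. Consequently, an arbitrary extension $A\ov B$ is D2 if and only if $\E\ov\rho(A)$ is D2 and ${}_BC\in\add{}_BA$.
\end{cor}

\begin{proof}
In both cases ${}_AC$ is finite projective. By Lemma~\ref{lem-omega}, $\kappa$ is then an isomorphism $N\cong\Hom_B(C,A)$ of $\E$-$\rho(A)$-bimodules, where $(fF\rho(a))(c)=f(F(ca))$. So the additive functor $\Hom_B(-,A)$ sends the $B$-$A$-bimodules $A$ and $C$ to the $\E$-$\rho(A)$-bimodules $\E$ and $N$. The functor $\Hom_{\E}(-,A)$ sends them back, because the evaluation map $M\to\Hom_{\E}(\Hom_B(M,A),A)$ is bijective for ${}_BM\in\add{}_BA$. Hence $C\in\add{}_BA_A$ if and only if $N\in\add{}_{\E}\E_{\rho(A)}$. The last assertion follows with Theorem~\ref{th-conv}(1).
\end{proof}

Passing to $A\op\ov B\op$ gives the corresponding statements for $\lambda:A\to\End A_B$. In particular, if $A_B$ is finite projective or free, then $A\ov B$ is D2 if and only if $\End A_B\ov A$ is D2. This contains the converse theorems of \cite{K} and \cite{CK}.

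The next three examples show that the hypothesis in Theorem~\ref{th-conv}(2) cannot be weakened to finite generation or to projectivity, nor moved to the other side. In each of them $k$ is a field, $\E\ov\rho(A)$ is left D2, and $A\ov B$ is not right D2.

\begin{example}
Let $A=k[x,y]$ and $B=k[x^2,xy,y^2]$. The extension is split and finite, and Corollary~\ref{cor-comm} applies. The $A$-module $C$ has rank two, but its fibre at the origin is the three-dimensional space $A/(x^2,xy,y^2)$. So ${}_AC$ is not projective.
\end{example}

\begin{example}
Let $A$ be the algebra of row-finite $\mathbb N\times\mathbb N$ matrices over $k$. Put $e=e_{11}$, $e'=1-e$ and $B=ke\oplus e'Ae'$. The extension is split by $a\mapsto eae+e'ae'$.

We have ${}_BA=eA\oplus e'A$, with no nonzero maps between the summands. The first is free over $ke$. The second is finite projective over $e'Ae'$ by Morita theory, since $Ae'A=A$. So ${}_BA$ is projective. On each summand, right multiplication identifies $A\op$ with the whole endomorphism algebra. Hence $\E\ov\rho(A)$ is the diagonal extension $A\op\times A\op\ov A\op$, which is D2. But ${}_AC$ has the summand $Ae\ot_keA$, an infinite direct sum of copies of $Ae$, so it is not finitely generated.
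\end{example}

\begin{example}
Let $A\subseteq M_3(k)$ be spanned by $e_{11},e_{12},e_{13},e_{22},e_{33}$, and let $B$ be spanned by $e_{11},e_{12},e_{13}$ and $e'=e_{22}+e_{33}$. Then $A_B=B\oplus ke_{22}\cong B\oplus e'B$ is a progenerator, and $C\cong A\oplus e'A$ has dimension $7$. If $f\in\E$ kills $1$, then it kills $B$. So $e_{1j}f(e_{22})=f(e_{1j}e_{22})=0$ for $j=1,2,3$, and $f=0$. Thus $\E=\rho(A)$, and $C^{**}$ has dimension $5$. So $\eta$ is not bijective.
\end{example}

On the other hand, depth two in the extended sense does not suffice to make $\E\ov\rho(A)$ Galois, whatever the bialgebroid.

\begin{example}
Let $A=kG$ and $B=kG_0$, where $G_0$ is a normal subgroup of infinite index with transversal $\{g_i\}$. This extension is D2 in the extended sense \cite[Section~1]{Kinf}. Suppose that $\E\ov\rho(A)$ were left Galois for some bialgebroid. In (\ref{eq-fxy}), take for $f$ the projection onto $kG_0$ along the other cosets, put $x=g_i^{-1}$ and $y=g_j$, and apply the augmentation. The infinite matrix $(\delta_{ij})$ would then have finite rank, which is absurd.
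\end{example}

We leave one problem open. Theorem~\ref{th-class} allows every bialgebroid, whereas Theorem~\ref{th-conv}(2) is proved only for projective ones. Is there an extension with ${}_BA$ free which is not right D2, but for which $\E\ov\rho(A)$ is Galois for a bialgebroid that is not projective?

\begin{thebibliography}{99}

\bibitem{Au} M.~Auslander, On the purity of the branch locus, \textit{Amer. J. Math.} \textbf{84} (1962), 116--125.

\bibitem{BHZ} Y.-H.~Bao, J.-W.~He and J.J.~Zhang, Noncommutative Auslander theorem, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8613--8638.

\bibitem{Bo} G.~B\"ohm, Galois theory for Hopf algebroids, \texttt{arXiv:math/0409513}.

\bibitem{Bou} N.~Bourbaki, \textit{Commutative Algebra}, Chapters 1--7, Springer, 1989.

\bibitem{CK} F.~Casta\~no Iglesias and L.~Kadison, Similarity, codepth two bicomodules and QF bimodules, \texttt{arXiv:0712.4362}.

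\bibitem{Cu} J.~Cuadra, A Hopf algebra having a separable Galois extension is finite dimensional, \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008), 3405--3408.

\bibitem{Cz} J.~Cuntz, Regular actions of Hopf algebras on the C$^*$-algebra generated by a Hilbert space, in: \textit{Operator Algebras, Mathematical Physics, and Low Dimensional Topology}, A K Peters, 1993, 87--100.

\bibitem{HVZ} J.-W.~He, F.~Van Oystaeyen and Y.~Zhang, Hopf dense Galois extensions with applications, \textit{J. Algebra} \textbf{476} (2017), 134--160.

\bibitem{K} L.~Kadison, The endomorphism ring theorem for Galois and depth two extensions, \textit{J. Algebra} \textbf{305} (2006), 163--184. Numbering as in \texttt{arXiv:math/0503194}.

\bibitem{Kinf} L.~Kadison, Infinite index subalgebras of depth two, \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008), 1523--1532.

\bibitem{KS} L.~Kadison and K.~Szlach\'anyi, Bialgebroid actions on depth two extensions and duality, \textit{Adv. Math.} \textbf{179} (2003), 75--121.

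\bibitem{Mo} S.~Montgomery, \textit{Hopf Algebras and Their Actions on Rings}, CBMS \textbf{82}, AMS, 1993.

\bibitem{S97} P.~Schauenburg, A bialgebra that admits a Hopf-Galois extension is a Hopf algebra, \textit{Proc. Amer. Math. Soc.} \textbf{125} (1997), 83--85.

\bibitem{S98} P.~Schauenburg, Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules, \textit{Appl. Categ. Structures} \textbf{6} (1998), 193--222.

\bibitem{S00} P.~Schauenburg, Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras), in: \textit{New Trends in Hopf Algebra Theory}, Contemp. Math. \textbf{267}, AMS, 2000, 273--299.

\bibitem{VZ} O.E.~Villamayor and D.~Zelinsky, Galois theory for rings with finitely many idempotents, \textit{Nagoya Math. J.} \textbf{27} (1966), 721--731.

\end{thebibliography}
\end{document}
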